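\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,dsfont,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lcvp}{\lambda_{\mathrm{vp}}}
\newcommand{\lcdp}{\lambda_{\mathrm{dp}}}
\newcommand{\lcnp}{\lambda_{\mathrm{np}}}
\newcommand{\lcve}{\lambda_{\mathrm{v}}}
\newcommand{\lcde}{\lambda_{\mathrm{d}}}
\newcommand{\lcne}{\lambda_{\mathrm{n}}}
\DeclareMathOperator{\diam}{diam}
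\DeclareMathOperator{\esssup}{esssup}

\title[A short proof of the phase transitions for the Cox--Boolean model]
{A short proof of the phase transitions in the Boolean model for Cox point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We give a short and self-contained proof of the theorem of Jahnel,
T\'obi\'as and Cali on percolation and cluster moments in the Boolean model with random radii
over a stabilizing Cox point process. The only input from percolation theory is that Bernoulli
site percolation has a supercritical phase. The non-existence of moments is obtained for volume,
diameter and number of points at once, and for every stationary point process.}
\end{quote}

\section{Introduction and previous work}

Continuum percolation began with Gilbert's model~\cite{G61} of a network of randomly placed radio
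stations. In the version with random ranges, one starts from a stationary point process
$X=(X_i)_{i\in I}$ in $\R^d$ of intensity $\lambda\in(0,\infty)$. Independently of $X$, its points
receive i.i.d.~radii $\varrho_i$, which are copies of a random variable $\varrho\ge0$ with
$\P(\varrho>0)>0$. With $B_r(x)$ the open ball of radius $r$ around $x$, the \emph{Boolean model} is
\[
\cC=\bigcup_{i\in I}B_{\varrho_i}(X_i).
\]
Its connected components are called \emph{clusters}. We write $C_o$ for the cluster of the origin
$o$, which is empty if $o\notin\cC$. We measure $C_o$ by its volume $|C_o|$, its Euclidean diameter
$\diam(C_o)$ and the number $X(C_o)$ of points that it contains. For $s>0$, this leads to six
critical intensities,
\begin{align*}
\lcvp&=\inf\{\lambda\colon \P(|C_o|=\infty)>0\},&
\lcve(s)&=\inf\{\lambda\colon \E[|C_o|^s]=\infty\},\\
\lcdp&=\inf\{\lambda\colon \P(\diam(C_o)=\infty)>0\},&
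\lcde(s)&=\inf\{\lambda\colon \E[\diam(C_o)^s]=\infty\},\\
\lcnp&=\inf\{\lambda\colon \P(X(C_o)=\infty)>0\},&
\lcne(s)&=\inf\{\lambda\colon \E[X(C_o)^s]=\infty\}.
\end{align*}
For Poisson point processes, their study was started by Hall~\cite{H85}. We recall the outcome for
orientation only.

\begin{theorem}[\cite{MR96,G08,GT19}]\label{Thm_Poisson}
Let $X$ be a homogeneous Poisson point process, $d\ge2$ and $s>0$. Then $\lcvp$, $\lcdp$ and $\lcnp$
are finite, and they are positive if $\E[\varrho^d]<\infty$. Each of $\lcve(s/d)$, $\lcde(s)$ and
$\lcne(s/d)$ is positive exactly when $\E[\varrho^{d+s}]<\infty$.
\end{theorem}

For Cox point processes and constant radii, Hirsch, Jahnel and Cali~\cite{HJC19} showed that a
stabilizing environment yields a subcritical phase. T\'obi\'as~\cite{T20} showed that it also yields
a supercritical phase if the radius is large. Jahnel, T\'obi\'as and Cali~\cite{JTC22} then proved the
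counterpart of Theorem~\ref{Thm_Poisson} for random radii, which is the subject of this note. Their
subcritical estimates extend the multiscale method of Gou\'er\'e~\cite{G08}. That method was also
carried over to dependent Boolean models in~\cite{G09}, which offers a second route to the upper
bounds on volume and diameter, and to general spatial random graphs in~\cite{JJL24}. For recent
progress on an environment that does not stabilize, see~\cite{HJ26}.

\section{Setting and main results}

Let $\Lambda$ be a stationary random measure on $\R^d$ with $\E[\Lambda([0,1]^d)]=1$, the
\emph{directing measure}. The \emph{Cox point process} $X$ with intensity measure $\lambda\Lambda$ is,
given the environment, a Poisson point process with this intensity measure. We put
$Q_r(x)=x+[-r,r]^d$, $Q_r=Q_r(o)$ and $B_r=B_r(o)$, and write $\Lambda_A$ for the restriction of
$\Lambda$ to $A$. The following notion is that of~\cite[Definition 2.5]{JTC22}.

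\begin{defn}[Stabilization]\label{Def_Stab}
Let $R=(R_y)_{y\in\R^d}$ be a random field such that $(\Lambda,R)$ is jointly stationary, and set
\[
S_\alpha(x)=\Big\{\sup_{y\in Q_\alpha(x)\cap\Q^d}R_y<\alpha\Big\},\qquad
\phi(\alpha)=1-\P(S_\alpha(o)).
\]
Then $\Lambda$ is called \emph{$\phi$-stabilizing} if $\phi(\alpha)\to0$ as $\alpha\uparrow\infty$ and
if the variables
\[
f(\Lambda_{Q_\alpha(x)})\one_{S_\alpha(x)},\qquad x\in\psi,
\]
are independent whenever $\alpha\ge1$, $f\ge0$ is bounded and measurable, and $\psi\subset\R^d$ is a
finite set whose points have mutual distances greater than $3\alpha$.
\end{defn}

\begin{theorem}\label{Thm_Main}
Let $d\ge2$ and $s>0$, and let $X$ be the Cox point process with intensity measure $\lambda\Lambda$.
In Parts~\eqref{P_Sup}--\eqref{P_Mom}, assume that $\Lambda$ is $\phi$-stabilizing.
\begin{enumerate}
\item\label{P_Sup} There is an $r<\infty$, determined by the law of the environment, such that
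$\lcvp$, $\lcdp$ and $\lcnp$ are finite whenever $\esssup(\varrho)>r$.
\item\label{P_Sub} If $\E[\varrho^d]<\infty$, then $\lcvp$, $\lcdp$ and $\lcnp$ are positive.
\item\label{P_Mom} If $\E[\varrho^{d+s}]<\infty$ and
$\int_0^\infty\alpha^{s-1}\phi(\alpha)\dd\alpha<\infty$, then $\lcve(s/d)$ and $\lcde(s)$ are positive.
So is $\lcne(s/d)$ if, in addition,
\begin{equation}\label{Eq_Dev}
\int_0^\infty\alpha^{s-1}\P(\Lambda(B_\alpha)\ge c\alpha^d)\dd\alpha<\infty
\quad\text{for some }c>0.
\end{equation}
\item\label{P_NoMom} If $\E[\varrho^{d+s}]=\infty$, then $\lcve(s/d)=\lcde(s)=\lcne(s/d)=0$. In fact,
the three corresponding moments are infinite for every stationary point process of positive and
finite intensity.
\end{enumerate}
\end{theorem}

This is~\cite[Theorem 2.6]{JTC22}, except that Part~\eqref{P_NoMom} is stated there only for Cox point
processes with ergodic $\Lambda$. The proof is in Section~\ref{Sec_Proofs}. Let us explain, part by
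part, what it borrows and what it saves.

Part~\eqref{P_Sup} is derived in~\cite{JTC22} from the constant-radius result of~\cite{T20}. We also
coarse-grain, in the spirit of~\cite{HJC19,T20}, but we leave gaps between the boxes and let the large
balls bridge them. The resulting sites are exactly independent, so that no result on dependent or
continuum percolation is needed.

Parts~\eqref{P_Sub} and~\eqref{P_Mom} still rest on two ideas of Gou\'er\'e: a large cluster contains
two distant pieces of a smaller scale, and the resulting quadratic inequality becomes a contraction
once the probabilities are small~\cite[Lemmas 3.3 and 3.7]{G08}. We claim no new mechanism here. The
saving comes from the quantity that is iterated. In~\cite{G08,G09,JTC22} it is an annulus-crossing
probability in a truncated model. This requires one large-ball estimate for the recursion, and a
second one, with its own geometric argument, to return to $C_o$. We iterate the probability that a
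box meets a large cluster of $\cC$ itself, which dominates the tail of $\diam(C_o)$ by definition. (In
the Poisson case, untruncated crossing probabilities are also renormalized in~\cite{DRT20}.) Both
parts then follow from the single linear inequality~\eqref{Eq_Lin}. The passage from the diameter to
the number of points is the one in~\cite{JTC22}.

The largest saving is in Part~\eqref{P_NoMom}. As in~\cite[Theorem 3.2]{MR96}
and~\cite[Lemma 3.9]{G08}, the divergence is caused by one large ball. The proof in~\cite{JTC22}
conditions on $\Lambda$ and invokes the ergodic theorem and the complete-coverage theorem. For the
number of points, it also splits the process according to the radii and treats $s\ge d$ and $s<d$
separately. We condition on $X$ instead, as one does for complete
coverage~\cite[Proposition 7.3]{MR96}, and replace the ergodic theorem by a first-moment bound for the
number of occupied unit cubes. One event then serves for all three moments, and none of those
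ingredients is required.

\section{Examples}

\begin{example}[Poisson point processes]
Lebesgue measure is $\phi$-stabilizing with $R\equiv0$ and $\phi\equiv0$, and it
satisfies~\eqref{Eq_Dev} for every $c>|B_1|$. A dilation of space removes the restriction on
$\esssup(\varrho)$ in Part~\eqref{P_Sup}. Hence Section~\ref{Sec_Proofs} also contains a complete proof
of Theorem~\ref{Thm_Poisson}. Many random environments are discussed in~\cite[Section 3]{JTC22}.
\end{example}

\begin{example}[Non-ergodic and non-Cox processes]
Part~\eqref{P_NoMom} applies to mixed Poisson point processes, which are in general not ergodic. It
also applies to the uniformly shifted lattice, and to stationary Gibbs and determinantal point
processes of positive and finite intensity.
\end{example}

\section{Proofs}\label{Sec_Proofs}

We write $\|\cdot\|$ for the maximum norm and $\nu$ for the law of $\varrho$. Given $(\Lambda,R)$, the
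marked points $(X_i,\varrho_i)$ form a Poisson point process with intensity measure
$\lambda\Lambda\otimes\nu$. Integer shifts preserve $\Q^d$, so $\P(S_\alpha(x))=1-\phi(\alpha)$ for all
$x\in\Z^d$. We use the independence in Definition~\ref{Def_Stab} in the following form.

\begin{lemma}\label{Lem_Ind}
Let $\Lambda$ be $\phi$-stabilizing and $\alpha\ge1$. Fix a measurable, translation-invariant property
of finite marked configurations, and let $A(x)$ be the event that the marked points in $Q_\alpha(x)$
have it. If $\psi\subset\Z^d$ and $\|x-y\|>3\alpha$ for all distinct $x,y\in\psi$, then the events
$A(x)\cap S_\alpha(x)$, $x\in\psi$, are independent and equally likely.
\end{lemma}

\begin{proof}
They are equally likely by stationarity. Let $f(\mu)$ be the probability that a Poisson point process
with intensity measure $\lambda\mu\otimes\nu$ is finite and has the property. The boxes are disjoint,
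so conditioning on $(\Lambda,R)$ gives, for finite $\psi'\subset\psi$,
\[
\P\Big(\bigcap_{x\in\psi'}A(x)\cap S_\alpha(x)\Big)
=\E\Big[\prod_{x\in\psi'}f(\Lambda_{Q_\alpha(x)})\one_{S_\alpha(x)}\Big].
\]
The right-hand side factorizes by Definition~\ref{Def_Stab}.
\end{proof}

\subsection{Existence of a supercritical phase}

We use the classical fact that for $d\ge2$ there is a $p_{\rm c}<1$ such that, if the sites of $\Z^d$
are independently open with a probability greater than $p_{\rm c}$, then the origin lies in an
infinite open nearest-neighbor cluster with positive probability~\cite[Sections 1.4 and 1.6]{Gr99}.

\begin{proof}[Proof of Part~\eqref{P_Sup} of Theorem~\ref{Thm_Main}]
For large $a\in\N$ we have $\P(X(Q_a)>0)>\phi(a)$. By Lemma~\ref{Lem_Ind}, the events
$\{X(Q_a(x))>0\}\cap S_a(x)$, $x\in4a\Z^d$, are then independent with the same positive probability,
so almost surely one of them occurs. Hence $\Lambda\neq0$ almost surely, and we can fix $a\in\N$ with
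\[
\P(\Lambda(Q_a)=0)+\phi(a)<1-p_{\rm c}.
\]
Put $r=3a\sqrt d$ and assume that $\P(\varrho>r)>0$. Call $x\in4a\Z^d$ \emph{open} if $S_a(x)$ occurs and
$Q_a(x)$ contains a point with radius greater than $r$. By Lemma~\ref{Lem_Ind}, the states of the sites
are i.i.d., and a site is closed with probability at most
\[
\E\big[\exp\big(-\lambda\P(\varrho>r)\Lambda(Q_a)\big)\big]+\phi(a).
\]
By dominated convergence, this is below $1-p_{\rm c}$ for large $\lambda$. Then, with positive
probability, $o$ lies in an infinite cluster of open sites. If $x$ is open, then $Q_{2a}(x)$ contains a
point of $X$ whose ball covers $Q_{2a}(x)$. These boxes share a face for neighboring sites, so on this
event $C_o$ has infinite volume, diameter and number of points.
\end{proof}

\subsection{Existence of a subcritical phase}

In this and the next subsection, $\Lambda$ is $\phi$-stabilizing, $\E[\varrho^d]<\infty$ and
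$\lambda\le1$. Define
\[
p(\alpha)=\P(Q_{3\alpha}\text{ meets a cluster of diameter at least }\alpha),
\]
so that $\P(\diam(C_o)\ge\alpha)\le p(\alpha)$. A ball $B_{\varrho_i}(X_i)$ can meet $Q_\ell$ only if
$X_i\in Q_{\ell+\varrho_i}$. Taking the expected number of such points, we get for $\ell>0$ and $t\ge0$
\begin{equation}\label{Eq_Ball}
\P(\text{a ball of radius greater than $t$ meets }Q_\ell)
\le\lambda\E\big[(2\ell+2\varrho)^d\one\{\varrho>t\}\big].
\end{equation}

\begin{lemma}\label{Lem_Rec}
Let $K=25\sqrt d$ and $\kappa=(9K)^{2d}$. Then, for all $\alpha\ge1$,
\[
p(K\alpha)\le\kappa p(\alpha)^2+g(\alpha),\quad\text{where}\quad
g(\alpha)=2\kappa\phi(3\alpha)+\kappa\E\big[\varrho^d\one\{\varrho>\alpha\}\big].
\]
\end{lemma}

\begin{proof}
Let $A(x)$ be the event that the union of the balls centered in $Q_{3\alpha}(x)$ has a connected
component of diameter at least $\alpha$. Such a component contains one of the centers, so
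$\P(A(x))\le p(\alpha)$. Lemma~\ref{Lem_Ind} at scale $3\alpha$ therefore gives
\begin{equation}\label{Eq_Pair}
\P(A(x)\cap A(y))\le p(\alpha)^2+2\phi(3\alpha)
\qquad\text{for }x,y\in\Z^d\text{ with }\|x-y\|>9\alpha.
\end{equation}

Suppose that some $u\in Q_{3K\alpha}$ lies in a cluster of diameter at least $K\alpha$, and that no ball
of radius greater than $\alpha$ meets $Q_{4K\alpha}$. The cluster is open and connected, and
$K\alpha>\diam(Q_{12\alpha})$. Hence it contains a path from $u$ to a point $v$ with
$\|u-v\|=12\alpha$. Choose $x,y\in\lceil\alpha\rceil\Z^d$ with $\|x-u\|\le\alpha$ and $\|y-v\|\le\alpha$.
Then $\|x-y\|\ge10\alpha$, and both $Q_{2\alpha}(x)$ and $Q_{2\alpha}(y)$ lie in $Q_{4K\alpha}$.

Stop the path when it first hits the boundary of $Q_\alpha(u)$. This piece has diameter at least
$\alpha$ and lies in $Q_{2\alpha}(x)$. The balls that meet it have radius at most $\alpha$, so they are
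centered in $Q_{3\alpha}(x)$. Thus $A(x)$ occurs. Running the path backwards from $v$ shows that $A(y)$
occurs as well.

The set $\lceil\alpha\rceil\Z^d\cap Q_{4K\alpha}$ has at most $(9K)^d$ elements, so we need to
sum~\eqref{Eq_Pair} over at most $\kappa$ pairs. By~\eqref{Eq_Ball}, the large ball that we excluded
exists with probability at most $(9K)^d\E[\varrho^d\one\{\varrho>\alpha\}]$.
\end{proof}

\begin{proof}[Proof of Part~\eqref{P_Sub} of Theorem~\ref{Thm_Main}]
Put $\delta=1/(2\kappa K^s)$, where the value of $s>0$ will matter only in Part~\eqref{P_Mom}. The
function $g$ does not depend on $\lambda$ and tends to zero, so we can fix $a\ge1$ with $g\le\delta/2$
on $[a,\infty)$. By~\eqref{Eq_Ball} with $\ell=3Ka$ and $t=0$, there is a $\lambda_0\in(0,1]$ such that
$p\le\delta$ on $[a,Ka]$ for all $\lambda\le\lambda_0$. Fix such a $\lambda$. If $\alpha\ge a$ and
$p(\alpha)\le\delta$, then Lemma~\ref{Lem_Rec} gives
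\begin{equation}\label{Eq_Lin}
p(K\alpha)\le\tfrac12K^{-s}p(\alpha)+g(\alpha),
\end{equation}
and in particular $p(K\alpha)\le\delta$. By induction over the intervals $[K^na,K^{n+1}a]$,
inequality~\eqref{Eq_Lin} holds for all $\alpha\ge a$. Letting $\alpha\uparrow\infty$ yields
$\limsup p\le\frac12\limsup p$, that is, $p(\alpha)\to0$. So $C_o$ is almost surely bounded, and hence
it has finite volume and finitely many points.
\end{proof}

\subsection{Existence of moments}

\begin{proof}[Proof of Part~\eqref{P_Mom} of Theorem~\ref{Thm_Main}]
Keep $a$ and $\lambda\le\lambda_0$ as above. Since
$\int_0^\infty\alpha^{s-1}\E[\varrho^d\one\{\varrho>\alpha\}]\dd\alpha=\E[\varrho^{d+s}]/s$, the
assumptions imply that $G=\int_a^\infty\alpha^{s-1}g(\alpha)\dd\alpha$ is finite. For $T\ge a$, let
$J(T)=\int_a^T\alpha^{s-1}p(\alpha)\dd\alpha<\infty$. By~\eqref{Eq_Lin},
\[
J(T)\le J(KT)=J(Ka)+K^s\int_a^T\alpha^{s-1}p(K\alpha)\dd\alpha\le J(Ka)+\tfrac12J(T)+K^sG.
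\]
Hence $J$ is bounded, and so $\E[\diam(C_o)^s]\le s\int_0^\infty\alpha^{s-1}p(\alpha)\dd\alpha<\infty$.
As $|C_o|\le(2\diam(C_o))^d$, also $\E[|C_o|^{s/d}]<\infty$.

Now let $c$ be as in~\eqref{Eq_Dev}. If $\diam(C_o)<\alpha$, then $X(C_o)\le X(B_\alpha)$. Moreover,
$\E[2^{X(B_\alpha)}\mid\Lambda]=\e^{\lambda\Lambda(B_\alpha)}\le\e^{\Lambda(B_\alpha)}$. Markov's
inequality, applied given $\Lambda$ on the event $\{\Lambda(B_\alpha)<c\alpha^d\}$, therefore yields
\[
\P(X(C_o)>2c\alpha^d)\le p(\alpha)+\P(\Lambda(B_\alpha)\ge c\alpha^d)+(\e/4)^{c\alpha^d}.
\]
All three terms are integrable against $\alpha^{s-1}\dd\alpha$, so $\E[X(C_o)^{s/d}]<\infty$.
\end{proof}

\subsection{Non-existence of moments}

\begin{proof}[Proof of Part~\eqref{P_NoMom} of Theorem~\ref{Thm_Main}]
Let $X$ be any stationary point process of positive and finite intensity. Put $W_n=[0,n)^d$ and
$q=\frac12\P(X(W_1)>0)>0$. Split $W_n$ into $n^d$ unit cubes, and let $F_n\in[0,1]$ be the fraction of
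them that contain a point. Then $2q=\E[F_n]\le q+\P(F_n\ge q)$, and hence
\[
\P(X(W_n)\ge qn^d)\ge q.
\]
Condition on a realization of $X$ in this event. The probability that no point in $W_n$ has a radius
greater than $n\sqrt d$ is then at most $\e^{-t_n}$, where $t_n=qn^d\,\P(\varrho>n\sqrt d)$. If there is
such a point, then its ball covers $W_n$, so that $W_n\subset C_o$. Consequently,
\[
\P(Y\ge n)\ge q(1-\e^{-t_n})
\quad\text{for each }Y\in\big\{|C_o|^{1/d},\ \diam(C_o),\ (X(C_o)/q)^{1/d}\big\}.
\]
Suppose that $\E[Y^s]<\infty$ for one of these three variables. Then $\P(Y\ge n)\to0$, which forces
$t_n\to0$, and so $\P(Y\ge n)\ge qt_n/2$ for large $n$. Since $\sum_nn^{s-1}\P(Y\ge n)<\infty$, we obtain
$\sum_nn^{d+s-1}\P(\varrho>n\sqrt d)<\infty$, that is, $\E[\varrho^{d+s}]<\infty$.
\end{proof}

The proof of Theorem~\ref{Thm_Main} is complete. We close with a by-product.

\begin{remark}[Any polynomial rate of stabilization suffices]
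In Part~\eqref{P_Mom}, the condition on $\phi$ can be weakened to
$\int_0^\infty\alpha^{s-1}\phi(\alpha)^m\dd\alpha<\infty$ for some integer $m\ge2$. To see this, take
$K=25m\sqrt d$ in the proof of Lemma~\ref{Lem_Rec}. The cluster then contains points $v_1,\dots,v_m$
with $\|v_j-u\|=12j\alpha$. As before, they yield sites
$x_1,\dots,x_m\in\lceil\alpha\rceil\Z^d\cap Q_{4K\alpha}$, with $\|x_i-x_j\|\ge10\alpha$ for $i\ne j$,
such that all $A(x_j)$ occur. By Lemma~\ref{Lem_Ind} for the negated property, the events
$A(x_j)\cup S_{3\alpha}(x_j)^{\rm c}$ are independent. Hence, for fixed sites,
\[
\P\big(A(x_1)\cap\dots\cap A(x_m)\big)\le\big(p(\alpha)+\phi(3\alpha)\big)^m
\le2^m\big(p(\alpha)^2+\phi(3\alpha)^m\big).
\]
So Lemma~\ref{Lem_Rec} holds with $\kappa=2^m(9K)^{md}$ and with $\phi^m$ in place of $\phi$. The rest of
the argument is unchanged.
\end{remark}

\end{document}
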